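\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{A half-space theorem for overdetermined elliptic problems in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.}
We prove a half-space theorem for bounded solutions of
\[
\begin{cases}
\Delta u+f(u)=0&\text{in }\Omega,\\
u>0&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,\\
\partial_\nu u=-\kappa&\text{on }\partial\Omega,
\end{cases}
\]
with $\Omega\subset\R^n$ and $n\ge2$. Under the condition on $\kappa$ and $f$ that gives the Modica estimate, a domain of this kind which lies in a half-space is itself a half-space. Nothing is assumed about the topology or the curvature of $\partial\Omega$. The conclusion persists if $\Omega$ is allowed to cross a hyperplane at a slow logarithmic rate. For $n\le 6$ we deduce that two disjoint such domains are half-spaces. The proof combines a mean value inequality for the energy with sliding barriers.

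\medskip
\noindent\textbf{Keywords}: Overdetermined boundary conditions; half-space theorem; Modica estimate; monotonicity formula.

\section{Introduction and statement of the results}

This paper is concerned with the shape of the domains in which the problem
\begin{equation}\label{P}
\begin{cases}
\Delta u+f(u)=0&\text{in }\Omega,\\
u>0&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,\\
\partial_\nu u=-\kappa&\text{on }\partial\Omega
\end{cases}
\end{equation}
has a bounded solution. Throughout, $\Omega\subset\R^n$, $n\geq 2$, is a connected open set with smooth nonempty boundary, $\nu$ is its exterior unit normal, $\kappa\ge0$ is a constant and $f\in C^1(\R)$. Solutions belong to $C^3(\Omega)\cap C^2(\overline\Omega)$. The smoothness of $\partial\Omega$ is only local: no bound is imposed at infinity.

\medskip

By Serrin's theorem \cite{Se}, the only bounded domains are balls. For unbounded domains, Berestycki, Caffarelli and Nirenberg \cite{BCN} proposed the following list.

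\medskip
\textbf{BCN Conjecture.} If the complement of $\overline\Omega$ is connected and \eqref{P} has a bounded solution, then $\Omega$ is a half-space, a ball, a product $B^k\times\R^{n-k}$, or the complement of one of these sets.

\medskip

The list is incomplete. There are periodic perturbations of cylinders \cite{Si}, nonradial exterior domains \cite{RRS20}, and domains modelled on minimal and constant mean curvature hypersurfaces, among them nonflat epigraphs for $n\ge9$ \cite{dPPW}. The question has thus become which rigidity theorems for such hypersurfaces have a counterpart for \eqref{P}.

In the plane, Ros and Sicbaldi \cite{RS} described the domains contained in a half-plane, and Ros, Ruiz and Sicbaldi \cite{RRS17} proved that a domain with connected unbounded boundary is a half-plane if $\kappa>0$. In higher dimensions, characterizations of the half-space have mostly concerned epigraphs. For nonlinearities of Allen--Cahn type, rigidity holds for Lipschitz epigraphs, and for monotone solutions when $n\le8$, by the work of Wang and Wei \cite{WW} following \cite{BCN,FV}. Beuvin and Farina \cite{BF} treated a large class of epigraphs bounded from below, for such nonlinearities in every dimension and for general $f$ when $n\le 3$.

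\medskip

Ruiz, Sicbaldi and Wu \cite{RSW} singled out the condition
\begin{equation}\label{C}
f\text{ has a primitive }F\le0\text{ such that }\kappa^2+2F(0)\ge0 .
\end{equation}
They showed that it implies a Modica type gradient estimate, and that $\partial\Omega$ then has negative mean curvature unless $\Omega$ is a half-space. The sign of the mean curvature alone does not prevent $\Omega$ from lying on one side of a hyperplane. Our first result shows that the equation does.

\begin{theorem}\label{T1}
Let $n\ge2$ and let $u$ be a bounded solution of \eqref{P}, with $f$ and $\kappa$ satisfying \eqref{C}. If $\Omega$ is contained in a half-space, then $\Omega$ is a half-space and $u$ is one-dimensional.
\end{theorem}

In other words, either $\Omega$ is a half-space or its convex hull is $\R^n$. The domain is not assumed to be an epigraph. Its boundary may have infinitely many components, infinite topology and unbounded curvature, and $F$ may have several wells of arbitrary degeneracy.

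Condition \eqref{C} cannot be dropped. If the first positive zero of $s\mapsto\kappa^2-2\int_0^sf$ is simple and $\kappa>0$, then \eqref{P} has a solution in a slab. For $f(u)=u-u^3$ this happens whenever $0<\kappa^2<1/2$, while \eqref{C} reads $\kappa^2\geq 1/2$.

Theorem \ref{T1} corresponds to the half-space theorem of Hoffman and Meeks \cite{HM} for minimal surfaces in $\R^3$. That theorem is false in $\R^n$ for $n\ge4$, where the catenoid lies in a slab. For entire solutions of the Allen--Cahn equation, a half-space theorem was proved for $n\le3$ by Hamel, Liu, Sicbaldi, Wang and Wei \cite{HLSWW}, who also considered some free boundary problems, and recently in all dimensions by Lee \cite{Lee}. Lee's proof starts with the moving plane method, applied to smooth limits of translates of the solution. For \eqref{P} such limits are not available, since $\partial\Omega$ may degenerate at infinity.

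\medskip

We use a different argument, which gives more. Write $x=(x',x_n)\in\R^{n-1}\times\R$. Theorem \ref{T1} is a special case of our main result.

\begin{theorem}\label{T2}
Let $n\ge2$ and let $u$ be a bounded solution of \eqref{P}, with $f$ and $\kappa$ satisfying \eqref{C}. There is $\delta>0$, depending only on $n$, $f$, $\kappa$ and $\sup u$, with the following property. If
\[
\Omega\subset\{x_n>-\delta\log(1+|x'|)-K\}
\]
for some $K\in\R$, then $\Omega=\{x_n>t_0\}$ for some $t_0\in\R$, $u$ depends only on $x_n$, and $\kappa^2+2F(0)=0$.
\end{theorem}

The logarithm is the natural scale here. It is the growth of the ends of the catenoid in $\R^3$, and of the catenoidal solutions of the Allen--Cahn equation in higher dimensions \cite{ADW}. We do not determine the best value of $\delta$.

Together with the curvature result of \cite{RSW}, Theorem \ref{T1} gives the analogue of the strong half-space theorem of \cite{HM}.

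\begin{theorem}\label{T3}
Let $2\le n\le6$. For $i=1,2$, let $\Omega_i\subset\R^n$ support a bounded solution of \eqref{P} with data $f_i,\kappa_i$ satisfying \eqref{C}. If $\Omega_1\cap\Omega_2=\emptyset$, then $\Omega_1$ and $\Omega_2$ are half-spaces.
\end{theorem}

The restriction on $n$ comes only from the classification of stable minimal hypersurfaces.

\medskip

The proof of Theorem \ref{T2} runs as follows. The Modica estimate makes the stress-energy tensor nonnegative. As a consequence, convex functions satisfy a mean value inequality with respect to the energy. This is the inequality of Michael and Simon \cite{MS} for minimal submanifolds, and for a constant function it is Modica's monotonicity formula \cite{Mo}, in the form used in \cite{WW}. We also show that two sheets of $\partial\Omega$ facing each other across $\Omega$ produce a definite amount of vertical stress. This effect, which has no analogue for minimal hypersurfaces, forces most vertical lines to carry at most one transition near the bottom of $\Omega$. The mean value inequality for $(t-x_n)_+$, with $t$ of order $\log R$, then bounds the total energy by little more than that of one sheet. Finally, we show that any oscillation of $\partial\Omega$ would require additional energy. For this we slide radial barriers that fail to be subsolutions only in a fixed layer and count the contact points, an idea due to Savin \cite{Sa09,Sa17}. We adapt it to a free boundary and to degenerate potentials.

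\section{Preliminaries}

We put $m=n-1$. Balls of $\R^m$ are denoted by $B'_R$, and $\omega=|B_1'|$. Our starting point is the following result. The sign of the mean curvature is chosen so that it is positive for a ball.

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{RSW}}]\label{TM}
Let $u$ be a bounded solution of \eqref{P} and assume \eqref{C}. Then $|\nabla u|^2+2F(u)\le\kappa^2+2F(0)$ in $\Omega$. Moreover, either $\Omega$ is a half-space or the mean curvature of $\partial\Omega$ is negative everywhere.
\end{theorem}

Let $W=\frac12\kappa^2+F(0)-F\ge0$. We multiply $W$ by a smooth cut-off function, so that it is unchanged on $(-\infty,\sup u+1]$ and vanishes on $[\sup u+2,\infty)$. Then $W\in C^2(\R)$, $W\geq0$, $2W(0)=\kappa^2$ and
\begin{equation}\label{W}
\Delta u=W'(u),\qquad |\nabla u|^2\le2W(u)\qquad\text{in }\Omega .
\end{equation}
Only \eqref{W} and the boundary conditions are used in the proof of Theorem \ref{T2}. The letters $C,c$ denote positive constants depending only on $n$ and $W$.

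Since $W$ is nonnegative and $C^2$, the function $\sqrt W$ is locally Lipschitz. Let $g$ solve $g'=\sqrt{2W(g)}$, $g(0)=0$. By ODE comparison along a shortest segment to the boundary, $u(x)\le g(\operatorname{dist}(x,\partial\Omega))$. Hence $\kappa>0$ and $u<M$, where $M$ is the first positive zero of $W$. The function $g$ maps $[0,\infty)$ increasingly onto $[0,M)$ and solves $g''=W'(g)$. As $|g''|\le Cg'$,
\begin{equation}\label{gprime}
g'(t)\ge\kappa e^{-Ct}.
\end{equation}

We extend $u$ by zero outside $\Omega$ and set
\[
d=g^{-1}(u),\qquad \psi=x_n-d .
\]
By \eqref{W}, $d$ is $1$-Lipschitz in $\R^n$. Therefore $\psi$ is $2$-Lipschitz and nondecreasing in $x_n$. For the solution $g(x_n-t_0)$ we have $\psi=t_0$ in $\Omega$, so $\psi$ measures the height of the transition. We also define
\[
E=\Big(\tfrac12|\nabla u|^2+W(u)\Big)\chi_\Omega,\qquad \Phi(s)=\int_0^s\sqrt{2W},\qquad\sigma=\Phi(M),
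\]
and note that $|\partial_n\Phi(u)|\le E$ a.e.

The tensor $S=E\,I-\nabla u\otimes\nabla u$ is divergence free in $\Omega$, and $S\nu=0$ on $\partial\Omega$. Thus
\begin{equation}\label{stat}
\int_{\R^n}S:DX=0
\end{equation}
for every Lipschitz vector field $X$ whose support meets $\overline\Omega$ in a compact set. By \eqref{W} we have $|\nabla u|^2\le E$, so that
\begin{equation}\label{Spos}
0\le S\le E\,I,\qquad\operatorname{tr}S\ge mE .
\end{equation}

\begin{lemma}\label{Lmono}
If $\phi:\R^n\to[0,\infty)$ is convex and $y\in\R^n$, then
\[
\Theta_\phi(y,r):=\frac1{\omega r^m}\int_{B_r(y)}\phi\,E
\]
is nondecreasing in $r$.
\end{lemma}

\begin{proof}
We may assume that $y=0$ and that $\phi$ is smooth. Let $\gamma$ be a smooth nonincreasing function on $[0,\infty)$, equal to $1$ near $0$ and to $0$ near infinity. Put $\zeta(x)=\int_{|x|}^\infty s\gamma(s/r)\,ds\ge0$. Using $X=\phi\nabla\zeta-\zeta\nabla\phi$ in \eqref{stat}, and then \eqref{Spos}, we get
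\[
0\le\int\zeta\,S:D^2\phi=\int\phi\,S:D^2\zeta\le-\int\phi E\Big(m\gamma\big(\tfrac{|x|}r\big)+\tfrac{|x|}r\gamma'\big(\tfrac{|x|}r\big)\Big).
\]
The right-hand side equals $r^{m+1}\frac{d}{dr}\big(r^{-m}\int\phi E\,\gamma(|x|/r)\big)$. Now let $\gamma\to\chi_{[0,1]}$.
\end{proof}

We write $\Theta$ for $\Theta_1$. The limit $\Theta_\infty=\lim_{r\to\infty}\Theta(y,r)\in(0,\infty]$ does not depend on $y$, and $\Theta(y,r)\le\Theta_\infty$ for all $y$ and $r$. Since $d$ is $1$-Lipschitz, Lemma \ref{Lmono} also gives
\begin{equation}\label{lower}
1\le d(x)\le2\quad\Longrightarrow\quad E\ge c\ \text{ in }B_{1/2}(x),\qquad\int_{B_r(x)}E\ge cr^m\ \text{ for }r\ge\tfrac12 .
\end{equation}

The next lemma concerns the excess $Q=E-\partial_n\Phi(u)\ge0$. This quantity vanishes for $g(x_n)$, but not for a sheet with the opposite orientation.

\begin{lemma}\label{Lexc}
There is $C_0=C_0(n,W)$ with the following property. If $\Omega\cap\{|x'|<2R\}\subset\{x_n>0\}$, then for every $t>0$
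\[
\int_{B'_R\times(0,t)}Q\le C_0e^{C_0t}R^{m-2}.
\]
\end{lemma}

\begin{proof}
Let $T=S_{nn}=E-(\partial_nu)^2$. By \eqref{W}, $T\ge|\nabla_{x'}u|^2$.

\medskip
\textbf{Step 1:} $\int_{B'_R\times(0,t)}T\le Ct^3R^{m-2}$.

Take $\xi\in C_c^\infty(B'_{2R})$ with $\xi=1$ in $B'_R$ and $|\nabla\xi|\le2/R$. Using $X=(t-x_n)_+\xi(x')^2e_n$ in \eqref{stat}, we find
\[
\int_{\{0<x_n<t\}}T\xi^2\le2t\int_{\{0<x_n<t\}}|\partial_nu|\,|\nabla\xi|\,|\xi|\sqrt T .
\]
The claim follows from the Cauchy--Schwarz inequality, since $|\nabla u|\le C$.

\medskip
\textbf{Step 2:} For each $x'\in B'_R$ we have $\int_0^tQ\,dx_n\le Ce^{Ct}\int_0^tT\,dx_n$.

On the segment $\{x'\}\times(0,t)$ we have $d\le t$. By \eqref{gprime}, $W=W(u)\ge ce^{-Ct}$ there. At points of $\Omega$ put $p=\partial_nd=\partial_nu/\sqrt{2W}\in[-1,1]$. Then
\[
T\ge W(1-p^2),\qquad Q=T-2Wp(1-p),\qquad Q\le4W .
\]
Hence $Q\le10\,T$ wherever $p\ge-3/4$.

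It remains to consider the components $J=(t_1,t_2)$ of the open set
\[
\{s\in(0,t):(x',s)\in\Omega,\ p(x',s)<-1/2\}
\]
that contain a point with $p<-3/4$. The function $u$ decreases along $J$, so $u_1:=u(x',t_1)>0$. It follows that $t_1>0$ and $p(x',t_1)=-1/2$. On $J$ we have $W\le-\partial_n\Phi(u)$, and therefore
\[
\int_JQ\le4\Phi(u_1)\le Cu_1 .
\]
On the other hand, $\Omega$ contains a ball of radius $cu_1$ centered at $(x',t_1)$. By interior estimates, $|D^2u|\le C/u_1$ in the concentric ball of half the radius. In the part of $J$ inside this smaller ball,
\[
|\partial_np|=\frac{|\partial_{nn}u-p^2W'(u)|}{\sqrt{2W}}\le\frac{Ce^{Ct}}{u_1}.
\]
So $J$ begins with an interval of length at least $cu_1e^{-Ct}$ on which $-3/4\le p\le-1/2$. On that interval $T\ge ce^{-Ct}$. Hence $\int_JQ\le Ce^{Ct}\int_JT$. Summing over the components proves Step 2, and the lemma follows.
\end{proof}

We end this section with two families of barriers. Put $A=2m(2+\max_{[0,M]}\sqrt{2W})$. Fix a smooth function $q$ on $[0,M]$ such that
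\[
q(0)=2,\qquad q(M)=-1,\qquad q'=A\ \text{ outside }(g(1),g(2)).
\]
In particular $q\le-1$ on $[g(2),M]$. The profiles $G$ below solve
\[
G'=\sqrt{2h(G)},\qquad G(0)=0,
\]
for a function $h=W+O(1/\rho)$. For large $\rho$ they therefore satisfy $G''=h'(G)$, $2mG'<A$, and
\begin{equation}\label{Gg}
|G-g|\le C/\rho\ \text{ on }[0,3],\qquad|G^{-1}-g^{-1}|\le C/\rho\ \text{ on }[0,g(3)].
\end{equation}

\begin{lemma}\label{Lbelow}
Let $\rho\geq C$. Assume that $0\in\partial\Omega$ and that $x_n$ is bounded from below on $\Omega\cap\{|x'|<3\rho\}$. Then there is a point $x$ with
\[
|x'|\le2\rho,\qquad 1<d(x)<2,\qquad\psi(x)\le C/\rho .
\]
\end{lemma}

\begin{proof}
Take $h=W-q/\rho$. Then $h\ge1/\rho$ on $[0,M]$, so $G$ reaches the value $M$ at a time $\ell\le C\sqrt\rho<\rho$. Moreover $G'(0)<\kappa$. Extend $G$ by $M$ on $[\ell,\infty)$ and linearly on $(-\infty,0]$, and put $V(x)=G(|x-z|-\rho)$ with $z=(0,z_n)$. Where $0<V<M$,
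\[
\Delta V=W'(V)-\frac{q'(V)}\rho+\frac{mG'}{|x-z|}.
\]
This is less than $W'(V)$ unless $g(1)<V<g(2)$.

If $z_n$ is very negative, then $u<V$ on $\overline\Omega$. This inequality fails at the origin when $z_n=-\rho$. So for some $z_n\le-\rho$ we have $u\le V$ on $\overline\Omega$, with equality at a point $x\in B_{2\rho}(z)$. Since $G'(0)<\kappa$, this point is not on $\partial\Omega$. Hence $\Delta V(x)\ge\Delta u(x)=W'(V(x))$, which gives $1<d(x)<2$. Finally, by \eqref{Gg},
\[
d(x)\ge|x-z|-\rho-C/\rho\ge x_n-C/\rho .\qedhere
\]
\end{proof}

\begin{lemma}\label{Labove}
For $\rho\ge C$ there is a continuous nondecreasing function $G$ on $[0,\infty)$, with $G(0)=0$ and $\sup G<M$, that satisfies \eqref{Gg} and has the following properties. Put $V_z(x)=G(\rho-|x-z|)$. Call $x\in\overline B_\rho(z)$ a \emph{contact point for $z$} if $V_z\le u$ in $\overline B_\rho(z)$ and $V_z(x)=u(x)$. Then:
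\begin{enumerate}
\item[(a)] every contact point satisfies $1<d(x)<2$ and $d(x)\le\rho-|x-z|+C/\rho$;
\item[(b)] if $x$ and $\tilde x$ are contact points for $z$ and $\tilde z$, and $|x-\tilde x|<1/4$, then $|z-\tilde z|\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\mu\in[0,1]$ consider $h=W+(q-\mu)/\rho$. This function is positive on $[0,g(4)]$ and negative at $M$. Let $s_*<M$ be its first zero, and let $\ell=\int_0^{s_*}(2h)^{-1/2}$. By Fubini's theorem,
\[
\int_0^1\int_{\{s\in[0,M]:\,h(s)>0\}}\frac{ds}{\sqrt{2h(s)}}\,d\mu\le M\sqrt{2\rho}.
\]
We can therefore fix $\mu$ such that $\ell\le M\sqrt{2\rho}<\rho/2$. The corresponding profile satisfies $G'(0)>\kappa$, $G(\ell)=s_*$ and $G'(\ell)=0$. Extended by $s_*$ on $[\ell,\infty)$, it is of class $C^{1,1}$.

In the annulus $\rho-\ell<|x-z|<\rho$ we have
\begin{equation}\label{sub}
\Delta V_z=W'(V_z)+\frac{q'(V_z)}\rho-\frac{mG'}{|x-z|}.
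\end{equation}
In the inner ball $\Delta V_z=0$, while $W'(s_*)\le-A/\rho$ because $h'(s_*)\le0$. Hence
\[
\Delta V_z\ge W'(V_z)+c/\rho\quad\text{a.e.}
\]
in a neighborhood of any point of $B_\rho(z)$ at which $V_z\notin(g(1),g(2))$. Such a point cannot be a contact point, since $u-V_z$ would be strictly superharmonic near a minimum. A contact point on $\partial B_\rho(z)$ would lie on $\partial\Omega$, which is excluded by $G'(0)>\kappa$. Together with \eqref{Gg}, this proves (a), and also shows that $\rho-|x-z|=d(x)+O(1/\rho)$.

For (b), let $w=u-V_z$. The ball $B_{3/4}(x)$ lies in the annulus. There $w\ge0$, $w(x)=0$, and $|\Delta w|\le Cw+C/\rho$ by \eqref{sub}. The Harnack inequality and the interior gradient estimate give $|\nabla w|\le C/\rho$ in $B_{1/4}(x)$. As $\nabla u(\tilde x)=\nabla V_{\tilde z}(\tilde x)$, we obtain
\[
|\nabla V_z(\tilde x)-\nabla V_{\tilde z}(\tilde x)|\le C/\rho .
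\]
Both gradients have length at least $c$. So the directions of $z-\tilde x$ and $\tilde z-\tilde x$ differ by at most $C/\rho$. The lengths of these two vectors lie in $[\rho-3,\rho]$, and (b) follows.
\end{proof}

\section{Proof of the theorems}

After a translation we assume that $0\in\partial\Omega$. Define
\[
a(R)=\sup\{-x_n:\ x\in\overline\Omega,\ |x'|\le R\}\ge0 .
\]
Under the hypothesis of Theorem \ref{T2}, $a(R)$ is finite, the supremum is attained at a point of $\partial\Omega$, and
\begin{equation}\label{H}
\limsup_{R\to\infty}\frac{a(R)}{\log R}\le\delta .
\end{equation}
We begin by bounding the total energy.

\begin{proposition}\label{Pdens}
If \eqref{H} holds and $C_0\delta<1$, then $\Theta_\infty\le\sigma/(1-C_0\delta)$.
\end{proposition}

\begin{proof}
For large $R$, put $\tau=C_0^{-1}\log R$ and $t=\tau-a(2R)$. We apply Lemma \ref{Lexc} after a vertical translation by $a(2R)$. This gives
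\[
\int_{B'_R\times(-\infty,t)}E=\int_{B'_R}\Phi(u(x',t))\,dx'+\int_{B'_R\times(-\infty,t)}Q\le\sigma\omega R^m+C_0R^{m-1}.
\]
Let $\phi=(t-x_n)_+$. Then $\phi\le\tau$ in $\Omega\cap B_R$. For fixed $r$, Lemma \ref{Lmono} yields
\[
(t-r)\,\Theta(0,r)\le\Theta_\phi(0,r)\le\Theta_\phi(0,R)\le\tau(\sigma+C/R).
\]
By \eqref{H}, $\liminf_{R\to\infty}t/\tau\ge1-C_0\delta$. We let $R\to\infty$ and then $r\to\infty$.
\end{proof}

The next result says that, around an almost lowest point of $\partial\Omega$, nearly all the energy is carried by one flat sheet at that height.

\begin{proposition}\label{Psheet}
For every $\e\in(0,1)$ there is $\eta=\eta(\e,n,W)>0$ with the following property. Assume that $\Theta_\infty\le\sigma+\eta$, $y\in\partial\Omega$, $R\ge1/\eta$ and
\[
\Omega\cap\{|x'-y'|<8R\}\subset\{x_n>y_n-\eta\}.
\]
Then
\begin{gather}
\big|\{x'\in B'_R(y'):\ \psi(x',y_n+3)>y_n+\e\}\big|\le\e R^m,\label{col}\\
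\int_{B_R(y)\cap\{\psi>y_n+\e\}}E\le\e R^m.\label{rest}
\end{gather}
\end{proposition}

\begin{proof}
We may take $y=0$. Consider solutions $u_k$, with the same $W$, that satisfy the assumptions with $\eta_k\to0$ and $R_k\ge1/\eta_k$. It suffices to show that the left-hand sides of \eqref{col} and \eqref{rest} are $o(R_k^m)$. Note that
\begin{equation}\label{upper}
u_k\le g\big((x_n+\eta_k)_+\big)\quad\text{for }|x'|<8R_k .
\end{equation}

\textbf{Step 1:} A flat limit.

Lemma \ref{Lbelow}, with $\rho=\sqrt{R_k}$, provides points $x_k$ with $|x_k'|=o(R_k)$, $1<d_k(x_k)<2$ and $\psi_k(x_k)\le o(1)$. Put $p_k=(x_k',0)$. Along a subsequence, $u_k(p_k+\cdot)$ converges locally uniformly to a function $U$, which solves $\Delta U=W'(U)$ in $\{U>0\}$. By \eqref{upper}, $U\le g(x_n)$ in $\{x_n>0\}$, with equality at a point where $1\le x_n\le2$. By the strong maximum principle, the set where equality holds is open and closed in $\{x_n>0\}$. Hence $U=g(x_n)$ there, and the convergence is in $C^1_{\rm loc}(\{x_n>0\})$.

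\medskip
\textbf{Step 2:} For every $t\ge1$, $\big|\{x'\in B'_{R_k}:\psi_k(x',t)>\e\}\big|=o(R_k^m)$.

Put $\phi=(t+1-x_n)_+$ and
\[
\Lambda=\int_0^{t+1}(t+1-s)g'(s)^2\,ds=\int_0^{t+1}\Phi(g(s))\,ds .
\]
By Lemma \ref{Lmono} and Step 1, for every fixed $r$,
\[
\liminf_k\Theta_\phi(p_k,2R_k)\ge\liminf_k\Theta_\phi(p_k,r)\ge\frac1{\omega r^m}\int_{B_r\cap\{x_n>0\}}\phi\,g'(x_n)^2 .
\]
The right-hand side tends to $\Lambda$ as $r\to\infty$. On the other hand, write $E_k=\partial_n\Phi(u_k)+Q_k$ and $D_k=B'_{2R_k}(p_k')$. Integrating by parts in $x_n$ and using Lemma \ref{Lexc}, we get
\[
\Theta_\phi(p_k,2R_k)\le\frac1{|D_k|}\int_{D_k}\int_{-\eta_k}^{t+1}\Phi(u_k)\,dx_n\,dx'+o(1).
\]
Consequently,
\[
\limsup_k\frac1{|D_k|}\int_{D_k}\int_{-\eta_k}^{t+1}\big[\Phi(g(x_n+\eta_k))-\Phi(u_k)\big]\,dx_n\,dx'\le0 .
\]
The integrand is nonnegative by \eqref{upper}. If $\psi_k(x',t)>\e$, then $d_k<x_n-\e$ for $t\le x_n\le t+1$, because $\psi_k$ is nondecreasing in $x_n$. For such $x'$ the inner integral is at least a positive constant independent of $k$. Since $B'_{R_k}\subset D_k$, the claim follows. The choice $t=3$ gives \eqref{col}.

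\medskip
\textbf{Step 3:} Conclusion.

Suppose that $|x'|<R_k-t$ and $\psi_k(x',t)\le\e$. Then the segment $\{x'\}\times[-\eta_k,t]$ lies in $B_{R_k}\cap\{\psi_k\le\e\}$. The integral of $E_k$ along it is at least $\Phi(u_k(x',t))\ge\Phi(g(t-\e))$. The total energy in $B_{R_k}$ is at most $(\sigma+\eta_k)\omega R_k^m$. By Step 2,
\[
\limsup_k\frac1{\omega R_k^m}\int_{B_{R_k}\cap\{\psi_k>\e\}}E_k\le\sigma-\Phi(g(t-\e)).
\]
The right-hand side tends to zero as $t\to\infty$.
\end{proof}

We now show that the transition stays at sublinear height.

\begin{proposition}\label{Pcone}
Assume \eqref{H} with $\delta=\delta(n,W)>0$ small. Then for every $\gamma\in(0,1)$ there is $R_\gamma$ such that $d>2$ in
\[
\mathcal C_\gamma=\{x_n>\gamma|x|,\ |x|>R_\gamma\}.
\]
\end{proposition}

\begin{proof}
By Proposition \ref{Pdens}, $\Theta_\infty<\infty$. Let $\beta=\gamma/4$. Lemma \ref{Lmono} with $\phi=(\beta R-x_n)_+$ gives, for $r<R$,
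\[
(\beta R-r)\,\Theta(0,r)\le\frac{\beta R+a(R)}{\omega R^m}\int_{B_R\cap\{x_n<\beta R\}}E .
\]
Letting $R\to\infty$ and then $r\to\infty$, and recalling that $\Theta(0,R)\le\Theta_\infty$, we find
\[
\int_{B_R\cap\{x_n\ge\beta R\}}E=o(R^m).
\]
If $x_n>\gamma|x|$ and $R=2|x|$, then $B_{\beta R}(x)\subset B_R\cap\{x_n\ge\beta R\}$. In view of \eqref{lower}, $d$ takes no value of $[1,2]$ in $\mathcal C_\gamma$ if $R_\gamma$ is large. The sets $\mathcal C_\gamma$ are connected and any two of them meet. So either $d>2$ in all of them, or $d<1$ in all of them.

Suppose that the second case occurs. Fix a small $\e=\e(n,W)$, and let $\eta$ be given by Proposition \ref{Psheet}. Take $\delta$ so small that $3\delta\le\eta$ and $\Theta_\infty\le\sigma+\eta$. Since $\log10<3$, by \eqref{H} there are arbitrarily large $R$ with $a(10R)\le a(R)+3\delta$. For such $R$, choose $y\in\partial\Omega$ with $|y'|\le R$ and $y_n=-a(R)$. Then Proposition \ref{Psheet} applies.

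By \eqref{col}, $d(x',y_n+3)>2$ for at least half of the points $x'\in B'_{R/2}(y')$. On the other hand $(x',y_n+R/2)\in\mathcal C_{1/10}$, so $d<1$ at that point. Between these two heights there is an interval on which $d$ goes from $2$ to $1$ and stays in $[1,2]$. This interval lies in $B_R(y)\cap\{\psi>y_n+1\}$, and the integral of $E$ along it is at least $\Phi(g(2))-\Phi(g(1))$. This contradicts \eqref{rest} if $\e$ is small.
\end{proof}

From now on $\delta$ is small enough for Proposition \ref{Pcone} to hold. Define
\[
b(R)=\sup\{\psi(x):\ d(x)\le2,\ |x'|\le R\},\qquad\theta(R)=a(R)+b(R).
\]
The functions $a$ and $b$ are nonnegative and nondecreasing. By \eqref{H} and Proposition \ref{Pcone}, $\theta(R)=o(R)$. The supremum defining $b(R)$ is attained. Since $\psi$ is nondecreasing in $x_n$, it is attained at a point where $d=2$.

\begin{proposition}\label{Posc}
For every $\theta_0\in(0,1]$ there is $\delta=\delta(\theta_0,n,W)>0$ such that \eqref{H} implies $\theta(R)\le\theta_0$ for all $R$.
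\end{proposition}

\begin{proof}
Assume by contradiction that $\theta(R)>\theta_0$ for all large $R$. The value of $\delta$ is fixed in Step 4.

\medskip
\textbf{Step 1:} Choice of the scale.

The function $\theta(R)\,e^{a(R)/(4\delta)}R^{-3/2}$ tends to zero as $R\to\infty$. Let $R$ maximize it among the powers of $2$ that exceed a given large number. Since $\theta$ and $a$ are nondecreasing, for all $\lambda\ge1$ we have
\begin{equation}\label{scale}
\theta(\lambda R)\le(2\lambda)^{3/2}\theta(R),\qquad a(\lambda R)\le a(R)+6\delta\log(2\lambda).
\end{equation}
We can take $R$ as large as we wish. Write $\theta=\theta(R)$ and put $\rho=8R^2/\theta$, so that $\rho/R\to\infty$ as $R\to\infty$. Let $V_z$ be the barriers of Lemma \ref{Labove} with this radius.

\medskip
\textbf{Step 2:} The barriers lie below $u$ when $z$ is high.

By Proposition \ref{Pcone}, $d>2$ in a convex cone $\mathcal C=\{x_n>|x'|+R_1\}$. The set $\mathcal D=\{z:\overline B_{\rho+1}(z)\subset\mathcal C\}$ is convex. We claim that $V_z<u$ in $\overline B_\rho(z)$ for all $z\in\mathcal D$.

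By Lemma \ref{Labove}(a), no $z\in\mathcal D$ has a contact point. By connectedness, it is thus enough to check the claim for one $z\in\mathcal D$. As $L\to\infty$, the number of disjoint balls of radius $\rho+1$ in $\mathcal C\cap B_L$ grows like $L^n$, whereas $\int_{B_L}E\le CL^{n-1}$. So $\int W(u)$ is arbitrarily small on some of these balls. Since $u$ is Lipschitz and $W>0$ on $[0,M)$, for one of them we have $u>\sup G$ in $\overline B_\rho(z)$. The claim follows.

\medskip
\textbf{Step 3:} Location of the contact points.

For each $z'\in B'_R$, put $z=(z',\rho+\tau)$ and decrease $\tau$ from $+\infty$. Let $x^*$ satisfy $|(x^*)'|\le R$, $d(x^*)=2$ and $\psi(x^*)=b(R)$. When $\tau=b(R)-\theta/2$ we have $z_n-x^*_n=\rho-2-\theta/2$. Hence, for $R$ large,
\[
|x^*-z|\le\rho-2-\frac\theta2+\frac{2R^2}{\rho-2-\theta/2}\le\rho-2-\frac\theta5 .
\]
By \eqref{Gg}, $V_z(x^*)\ge G(2+\theta_0/5)>g(2)=u(x^*)$. So a contact point $x$ appears for some $\tau>b(R)-\theta/2$.

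Every vector $v$ with $|v|\le\rho$ satisfies $|v|\ge v_n+|v'|^2/(2\rho)$. Applying this to $v=z-x$ and using Lemma \ref{Labove}(a), we obtain $1<d(x)<2$ and
\begin{equation}\label{contact}
\psi(x)\ge b(R)-\frac\theta2+\theta\,\frac{|x'-z'|^2}{16R^2}-\frac C\rho .
\end{equation}
If $|x'|=\lambda R$ with $\lambda\ge1$, then $\psi(x)\le b(\lambda R)\le(2\lambda)^{3/2}\theta$ by \eqref{scale}. Comparing with \eqref{contact}, we find
\[
(\lambda-1)^2/16-1\le(2\lambda)^{3/2}.
\]
Thus $|x'|\le\lambda_0R$ for an absolute constant $\lambda_0\geq1$. It follows that $|x_n|=o(R)$.

Choose $y\in\partial\Omega$ with $|y'|\le R$ and $y_n=-a(R)$, and put $R'=(\lambda_0+2)R$. Since $b(R)=y_n+\theta$, for $R$ large all these contact points satisfy
\begin{equation}\label{where}
B_1(x)\subset B_{R'}(y),\qquad\psi(x)\ge y_n+\tfrac25\theta_0 .
\end{equation}

\textbf{Step 4:} Conclusion.

Let $x_1,\dots,x_N$ be a maximal family of these contact points with mutual distances at least $1/4$. Every $z'\in B'_R$ has produced a contact point. By Lemma \ref{Labove}(b), $B'_R$ is therefore covered by $N$ balls of radius $C$, and $N\ge cR^m$.

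The balls $B_{\theta_0/10}(x_i)$ are disjoint. In each of them $E\ge c$ by \eqref{lower}, and $\psi>y_n+\theta_0/5$ by \eqref{where}. Hence
\begin{equation}\label{much}
\int_{B_{R'}(y)\cap\{\psi>y_n+\theta_0/5\}}E\ge c_1\theta_0^n(R')^m,
\end{equation}
where $c_1>0$ depends only on $n$ and $W$.

Now take $\e<\min\{\theta_0/5,\,c_1\theta_0^n\}$, and let $\eta$ be given by Proposition \ref{Psheet}. Fix $\delta$ so small that
\[
\frac{\sigma}{1-C_0\delta}\le\sigma+\eta,\qquad6\delta\log\big(18(\lambda_0+2)\big)\le\eta .
\]
Then $\Theta_\infty\le\sigma+\eta$ by Proposition \ref{Pdens}, and $a(9R')\le a(R)+\eta$ by \eqref{scale}. So Proposition \ref{Psheet} applies at $y$ with radius $R'$, and \eqref{rest} contradicts \eqref{much}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
Let $\delta$ be given by Proposition \ref{Posc} for $\theta_0=1$. Under the hypothesis of Theorem \ref{T2} we get $a\le1$. Then \eqref{H} holds for every $\delta>0$, and Proposition \ref{Posc} gives $a\equiv b\equiv0$.

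From $a\equiv0$ we obtain $\Omega\subset\{x_n>0\}$, and $d\le x_n$ in this half-space. From $b\equiv0$ we then obtain $d=x_n$ for $0<x_n\le2$. As in Step 1 of Proposition \ref{Psheet}, the strong maximum principle gives $u=g(x_n)$ in all of $\{x_n>0\}$. Thus $\Omega=\{x_n>0\}$.

Finally, $\sup u=M$, so the cut-off did not alter $W$ at $M$. Hence $\kappa^2+2F(0)=2F(M)\le0$, and equality holds by \eqref{C}. This proves Theorem \ref{T2}. Theorem \ref{T1} follows after a rotation.
\end{proof}

The last proof follows the barrier argument of Hoffman and Meeks \cite{HM}. We use two known facts.
\begin{itemize}
\item A varifold of codimension one that minimizes area to first order in a region $N$ cannot touch $\partial N$ at a point where $N$ is strictly mean convex \cite[Theorem 1]{Wh}.
\item For $n\le6$, every complete, connected, two-sided, stable minimal hypersurface of $\R^n$ is a hyperplane. See \cite{dCP,FCS,Po} for $n=3$, and \cite{CL}, \cite{CLMS}, \cite{Maz} for $n=4,5,6$.
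\end{itemize}

\begin{proof}[Proof of Theorem \ref{T3}]
If one of the domains is a half-space, so is the other by Theorem \ref{T1}. Assume that neither is. By Theorem \ref{TM}, both boundaries have negative mean curvature. In particular they cannot be tangent, so the closures of $\Omega_1$ and $\Omega_2$ are disjoint. The region $N=\R^n\setminus(\Omega_1\cup\Omega_2)$ is then smooth and strictly mean convex.

For each $R$, minimize the perimeter in $\overline B_R$ among the sets $O$ that satisfy $\Omega_1\subset O\subset\R^n\setminus\Omega_2$ and agree with $\Omega_1$ outside $\overline B_R$. Comparison with $(O\setminus B_r)\cup\Omega_1$ bounds the perimeter of the minimizers in each ball $B_r$, independently of $R$. As $R\to\infty$, a subsequence converges to a set that minimizes perimeter under compact perturbations preserving the two inclusions.

Let $\Sigma\subset N$ be the support of the perimeter measure of this set. It is nonempty and minimizes area to first order in $N$, so it does not meet $\partial N$. It is therefore locally area minimizing, and smooth because $n\le7$. Each component of $\Sigma$ is a complete two-sided stable minimal hypersurface, hence a hyperplane. The connected set $\Omega_1$ misses this hyperplane, so it lies in a half-space. By Theorem \ref{T1} it is a half-space, a contradiction.
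\end{proof}

\end{document}
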